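\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Wholes}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert_\infty}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{\sc Pinning and depinning of lattice Nagumo fronts at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the monotone standing fronts of the cubic Nagumo lattice differential equation for all values of the detuning parameter and the diffusion coefficient. Inside the pinning region there are exactly two of them up to translation, one stable and one unstable. They merge in a nondegenerate saddle-node bifurcation on the boundary of this region, which consists of two analytic curves. Beyond these curves the wavespeed grows like a square root. No restriction on the coupling is needed. The proof continues the fronts to complex values of the forcing, where they can be counted.
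\end{abstract}

\section{Introduction}

The subject of this paper is the Nagumo lattice differential equation (LDE)
\begin{equation}\label{eq:lde}
\dot u_j(t)=d\big[u_{j-1}(t)-2u_j(t)+u_{j+1}(t)\big]+g\big(u_j(t);a\big),\qquad j\in\Wholes,
\end{equation}
with $d>0$, $a\in(0,1)$ and $g(u;a)=u(1-u)(u-a)$. One of the stable states $0$ and $1$ can invade the other by means of a front
\begin{equation}\label{eq:wave}
u_j(t)=\Phi(j-ct),\qquad \Phi(-\infty)=0,\qquad \Phi(+\infty)=1 .
\end{equation}
For the Nagumo PDE the speed $c$ vanishes only at $a=\frac12$, but on the lattice it can vanish on an interval of values of $a$. For every $d>0$, we determine the monotone fronts that exist in this interval and describe how they start to move at its endpoints.

\paragraph{Pinning}
For fixed $a\neq\frac12$, Keener \cite{Keener} proved that fronts are pinned when $d$ is small, while Zinner \cite{Zinner} proved that they travel when $d$ is large. Mallet-Paret \cite{MP} showed that the speed $c=c(a,d)$ is uniquely defined for all parameters. The set where it vanishes is called the pinning region. Parts of this region support stable periodic patterns, together with the bichromatic and multichromatic waves of Hupkes, Morelli, Stehl\'{\i}k and \v{S}v\'{\i}gler \cite{HMS,HMSS}. As is pointed out in \cite{HMS}, the pinning of the basic front \eqref{eq:wave} is itself far from understood.

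\paragraph{The saddle-node scenario}
The accepted picture comes from expansions and numerics; see Erneux and Nicolis \cite{EN}, Kladko, Mitkov and Bishop \cite{KMB} and Carpio and Bonilla \cite{CB}. For fixed $d$ there should be one stable and one unstable standing front. These should collide at a critical value $a=a_+$, after which the speed should scale as $\sqrt{a-a_+}$. Uniqueness and nondegeneracy of the front at $a_+$ are Conditions A and B in the work of Hoffman and Mallet-Paret \cite{HMP} on crystallographic pinning. They prove that these conditions hold for generic nonlinearities, which does not decide the matter for the cubic.

No general argument for bistable equations can confirm this picture. Some nonlinearities admit a continuum of standing fronts and have no pinning \cite{HPS}, and this collapse can take place at intermediate values of $d$ \cite{HSV}.

\paragraph{Known results}
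For small $d$ one can continue equilibria from the uncoupled lattice \cite{MS}. Explicit descriptions of the pinning interval are available for piecewise linear nonlinearities \cite{Fath,MOS}. At $a=\frac12$, the front that is centered on a lattice site is known to be unstable for weak coupling \cite{BCK}; see also \cite{PKA}. A theorem of Ushiki \cite{Ushiki} on entire maps can be used to exclude a continuum of connections, as in \cite{QX}, but it gives neither their number nor their transversality.

For large $d$ the difficulty is that pinning is invisible at every order of the continuum approximation \cite{KC}. The nondegeneracy conditions above then concern exponentially small quantities. The theory of separatrix splitting \cite{Gel,BGM} can evaluate such quantities for certain maps, but it is asymptotic and requires a Stokes constant to be nonzero. To our knowledge, the saddle-node scenario has not been established for \eqref{eq:lde} away from the perturbative regimes. Here we prove it for all $d>0$.

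\paragraph{Complex fronts}
A change of variables turns the detuning parameter into a constant force $F$, which we allow to be complex. A stable front moves upwards when $F$ is increased. Its continuation to $\im F>0$ therefore has a positive imaginary part at every site, and a maximum principle preserves this property.

The main issue is to find a substitute for monotonicity that also survives the continuation. We require that the real part of the front increases while it passes between the two critical points of the cubic. This can only fail if the polygon traced by the front in the complex plane stops turning clockwise, which a Wronskian identity forbids. The resulting complex fronts can be followed up to $\im F=\infty$, where the sites decouple and only one front remains. Every stable or degenerate real front contributes to this count, and higher degeneracies contribute more than once. No exponentially small quantity has to be estimated.

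The use of a complex external field goes back to Lee and Yang \cite{LY}, and functions that preserve the upper half-plane were used for nonlinear fixed point problems by Epstein \cite{Epstein}. We have not seen these ideas applied to the counting of lattice fronts.

\section{Main Results}\label{sec:mr}

We write $[\Delta u]_j=u_{j-1}-2u_j+u_{j+1}$ and $[Su]_j=u_{j+1}$, together with $\ip{u}{v}=\sum_ju_jv_j$ and
\[
G(u;a)=d\Delta u+g(u;a).
\]
A \emph{standing front} is a non-decreasing sequence $p$ with $G(p;a)=0$ that has the limits $0$ at $-\infty$ and $1$ at $+\infty$. The linearization
\[
\mathcal L_p=d\Delta+g'(p;a)
\]
is self-adjoint on $\ell^2(\Wholes)$ and its essential spectrum is negative. We call $p$ \emph{stable}, \emph{critical} or \emph{unstable} if the maximum of the spectrum of $\mathcal L_p$ is negative, zero or positive.

We use the following facts from \cite{MP}. For each $(a,d)$ there is a unique $c=c(a,d)$ for which \eqref{eq:lde} has a solution \eqref{eq:wave} with non-decreasing $\Phi$, and this speed depends continuously on $a$. It vanishes if and only if a standing front exists. If $c\ne0$, then $\Phi$ is $C^1$-smooth with $\Phi'>0$, and $c$ has the sign of $a-\frac12$.

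Our main result lists all the standing fronts.

\begin{thm}[{see \S\ref{sec:bif}}]\label{thm:main}
There exists a real analytic function $a_+:(0,\infty)\to(\frac12,1)$ so that, upon writing $a_-=1-a_+$, the following statements hold for every $d>0$.
\begin{itemize}
\item[(i)] For $a_-(d)<a<a_+(d)$ there are exactly two standing fronts up to translation. One is stable. For the other, $\mathcal L_p$ is invertible and has exactly one positive eigenvalue.
\item[(ii)] For $a=a_\pm(d)$ there is exactly one standing front $p$ up to translation. It is critical, the kernel of $\mathcal L_p$ is spanned by a positive sequence $\psi$, and
\[
\pm\sum_j g''(p_j;a)\,\psi_j^3<0 .
\]
\item[(iii)] For all other $a\in(0,1)$ there are no standing fronts.
\item[(iv)] For $a=\frac12$ and suitable translates, the stable front satisfies $p_{1-j}=1-p_j$ and the unstable front satisfies $p_{-j}=1-p_j$.
\end{itemize}
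\end{thm}

Standing fronts are heteroclinic orbits of the area-preserving map $(u,v)\mapsto(v,2v-u-g(v;a)/d)$. In this language, the monotone connections are transverse throughout the interior of the pinning region and disappear in a single quadratic tangency. Item (ii) verifies Conditions A and B of \cite{HMP} for the cubic at every coupling strength. Item (iv) states that the inter-site kink of the discrete $\phi^4$ model is always stable and the on-site kink always unstable.

Our second result describes the onset of motion. The corresponding statement at $a_-$ follows from the symmetry $c(1-a,d)=-c(a,d)$.

\begin{thm}[{see \S\ref{sec:twv}}]\label{thm:speed}
Fix $d>0$. Let $p$ and $\psi$ be as in (ii) above for $a=a_+(d)$, with $\ip\psi\psi=1$, and introduce the positive constants
\[
\alpha=\sum_jp_j(1-p_j)\psi_j,\qquad \beta=-\frac12\sum_jg''\big(p_j;a_+(d)\big)\psi_j^3 .
\]
Then we have
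\[
\lim_{a\downarrow a_+(d)}\frac{c(a,d)}{\sqrt{a-a_+(d)}}=\frac{\sqrt{\alpha\beta}}{\pi}.
\]
\end{thm}

A simpler version of our count applies to Nagumo equations on graphs, and hence to the periodic patterns of \cite{HMS,HMSS}. The bound below is attained for small $d$; see \cite{Stehlik}.

\begin{thm}[{see \S\ref{sec:graph}}]\label{thm:graph}
Let $\Delta_\Gamma$ be the Laplacian of a graph with $k$ vertices and symmetric non-negative edge weights. For all $a\in(0,1)$ and $d>0$, the system $\dot u=d\Delta_\Gamma u+g(u;a)$ has at most $2^k$ linearly stable equilibria. In particular, \eqref{eq:lde} has at most $2^k$ linearly stable equilibria of period $k$.
\end{thm}

One part of the expected picture remains open: we do not prove that $a_+$ is a decreasing function of $d$. Its analyticity, combined with \cite{Keener,Zinner}, does show that for fixed $a\neq\frac12$ the front switches between being pinned and travelling only finitely many times as $d$ is varied.

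\section{Real fronts}\label{sec:real}

In this section we introduce the force $F$ and collect the properties of standing fronts that can be obtained by comparison arguments.

\subsection{Normal form}

The substitution $u=\frac13(1+a)+\sqrt d\,w$ gives
\begin{equation}\label{eq:nf}
G(u;a)=d^{3/2}\big[\Delta w-f(w)+F\big],\qquad f(w)=w^3-\mu w,
\end{equation}
in which
\begin{equation}\label{eq:par}
\mu=\frac{1-a+a^2}{3d},\qquad F=\frac{(1+a)(2-a)(1-2a)}{27\,d^{3/2}} .
\end{equation}
We therefore study the equation
\begin{equation}\label{eq:w}
\Delta w_n=f(w_n)-F,\qquad n\in\Wholes .
\end{equation}
Unless stated otherwise, $\mu>0$ is fixed and $F$ is an independent complex parameter. We set $\sigma=\sqrt{\mu/3}$ and $F_s=2\sigma^3$, so that $f'(\pm\sigma)=0$ and $f(\mp\sigma)=\pm F_s$. Writing $w_n=x_n+iy_n$, the equation becomes
\begin{align}
\Delta x_n&=f(x_n)-3x_ny_n^2-\re F,\label{eq:x}\\
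\Delta y_n&=\big(f'(x_n)-y_n^2\big)y_n-\im F.\label{eq:y}
\end{align}

Suppose that $\abs{\re F}<F_s$. We have $\re f\ge F_s$ on the line $\re z=-\sigma$ and $\re f\le-F_s$ on the line $\re z=\sigma$, so no root of $f=F$ lies on these lines. By continuation from $F=0$, there is exactly one root $w_-(F)$ with real part below $-\sigma$ and one root $w_+(F)$ with real part above $\sigma$. These roots are holomorphic in $F$ and are real precisely when $F$ is. Since $w_\pm'(0)>0$, their imaginary parts have the sign of $\im F$. In particular, $f'(w_\pm)$ is either positive or non-real.

For real $F\in(-F_s,F_s)$, a \emph{real front} is a non-decreasing solution of \eqref{eq:w} with the limits $w_\pm(F)$ at $\pm\infty$. For the parameters \eqref{eq:par}, the real fronts correspond to the standing fronts of \S\ref{sec:mr} and we have $\mathcal L_p=-dL_w$, where
\[
L_w=-\Delta+f'(w).
\]
We use the terms stable, critical and unstable accordingly.

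The reflection $[\mathcal Rw]_n=-\overline{w_{-n}}$ maps solutions with force $F$ to solutions with force $-\overline F$. The differences $\delta_n=w_{n+1}-w_n$ of any solution satisfy
\begin{equation}\label{eq:delta}
\Delta\delta_n=Q_n\delta_n,\qquad Q_n=w_n^2+w_nw_{n+1}+w_{n+1}^2-\mu ,
\end{equation}
where $Q_n$ is the average of $f'$ over the segment $[w_n,w_{n+1}]$. Two consecutive differences can vanish only if $w$ is constant. It follows that real fronts have $\delta_n>0$ for all $n$.

Finally, we recall some standard facts for a sequence $q$ whose limits $q_\pm$ lie outside $[-4,0]$. The operator $-\Delta+q$ is Fredholm of index zero on $\ell^\infty$ and $\ell^2$. Its kernel consists of exponentially decaying sequences and has dimension at most one, and its range is the annihilator of the kernel. If $q$ is real with $q_\pm>0$, then the spectrum in $(-\infty,0]$ consists of finitely many simple eigenvalues. If there are any, then the lowest one has a positive eigenvector and the others do not.

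\subsection{Comparison arguments}

\begin{lem}\label{lem:kernel}
If $w$ is a real front and $L_w$ is not invertible, then its kernel is spanned by a positive sequence and $w$ is critical.
\end{lem}
\begin{proof}
Let $v\neq0$ be a real kernel element and pick a site $m$ where $\abs{w_n}$ is minimal. Since $f'(z)$ is an increasing function of $\abs z$ on $\Real$, we have $f'(w_n)\ge Q_n$ for $n<m$. The Wronskian $W_n=v_{n+1}\delta_n-v_n\delta_{n+1}$ tends to zero at $-\infty$ and satisfies
\[
W_n-W_{n-1}=\big(f'(w_n)-Q_n\big)\delta_nv_n .
\]
As $f'(w_-)>0$, the decaying sequence $v$ has a strict sign near $-\infty$, say $v_n>0$. If $n<m$ and $v_j>0$ for all $j\le n$, then $W_n\ge0$ and hence $v_{n+1}>0$. This shows that $v_n>0$ for all $n\le m$. The same argument applied to $\mathcal Rw$ shows that $v$ has a strict sign for $n\ge m$, so $v>0$.
\end{proof}

\begin{lem}\label{lem:exist}
For $F=0$ there is a real front with $w_{-n}=-w_n$. In addition, if a real front exists for some force $F_1\in(0,F_s)$, then a real front with $L_w\ge0$ exists for every $F\in(-F_1,F_1)$.
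\end{lem}
\begin{proof}
For small $\omega>0$, the map $\mathcal Tw=w+\omega[\Delta w-f(w)+F]$ preserves the ordering of sequences with values in $[-2\sigma,2\sigma]$. It commutes with $S$ and hence maps non-decreasing sequences to non-decreasing sequences.

For $F=0$, the iterates of $\sqrt\mu\,\mathrm{sign}(n)$ are odd and decrease at each site $n\ge1$. For $0\le n\le M$ they stay above $\epsilon\sin(\pi n/M)$, which is a subsolution if $M$ is large and $\epsilon$ is small. Their limit is the desired odd front.

Now let $\overline w$ be a real front with force $F_1$. Since $w_\pm(-F_1)<w_\pm(F_1)$, a translate $\underline w$ of $\mathcal R\overline w$ lies below $\overline w$. For $\abs F<F_1$ we have
\[
\mathcal T\overline w\le\overline w,\qquad \mathcal T\underline w=\underline w+\omega(F+F_1).
\]
The iterates of $\underline w$ hence increase to a non-decreasing solution $w\le \overline w$ with $\inf(w-\underline w)>0$. Its limits are roots of $f=F$ between $w_\pm(-F_1)$ and $w_\pm(F_1)$, so $w$ is a real front. Suppose that $L_w$ has a negative eigenvalue, which we may take to have a positive eigenvector $\phi$. For small $\epsilon>0$ we then have $\underline w\le w-\epsilon\phi$ and $\mathcal T(w-\epsilon\phi)\le w-\epsilon\phi$. All the iterates of $\underline w$ therefore lie below $w-\epsilon\phi$, which is a contradiction.
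\end{proof}

\begin{lem}\label{lem:far}
There are no real fronts if $F_s-F>0$ is sufficiently small.
\end{lem}
\begin{proof}
Let $w$ be a real front, write $w_\circ$ for the middle root of $f=F$ and let $m$ be the last site with $w_m<w_\circ$. Since $\delta_n-\delta_{n-1}=f(w_n)-F$, we have
\[
\max_n\delta_n=\delta_m=\delta_{m-1}+f(w_m)-F\le(w_\circ-w_-)+(F_s-F).
\]
This bound tends to zero as $F\uparrow F_s$. Multiplying \eqref{eq:w} by $\delta_n+\delta_{n-1}$ and summing, we also find
\[
\sum_n\delta_n\big[f(w_n)+f(w_{n+1})-2F\big]=0.
\]
The error formula for the trapezoidal rule turns this into
\[
\int_{w_-}^{w_+}\big(F-f(z)\big)\,dz=\frac14\sum_n\delta_n^3(w_n+w_{n+1})\le\frac12w_+(w_+-w_-)\,\delta_m^2 .
\]
The left-hand side has a positive limit as $F\uparrow F_s$, while the right-hand side tends to zero.
\end{proof}

\section{Complex fronts}\label{sec:cx}

We now consider forces in the half-strip
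\[
\Sigma=\{F\in\mathbb C:\abs{\re F}<F_s\hbox{ and }\im F\ge0\}.
\]
For $F\in\Sigma$, we write $\K_F$ for the set of solutions $w=x+iy$ to \eqref{eq:w} that satisfy the following conditions.
\begin{itemize}
\item[(K1)] We have $w_n\to w_\pm(F)$ as $n\to\pm\infty$.
\item[(K2)] We have $y_n\ge0$ for all $n$.
\item[(K3)] For every $n$ and every level $\ell\in[-\sigma,\sigma]$, the inequality $x_n\ge\ell$ implies $x_{n+1}>\ell$.
\end{itemize}
Note that (K3) holds if and only if for each $n$ we have
\begin{equation}\label{eq:K3}
x_{n+1}>x_n\qquad\hbox{or}\qquad x_n<-\sigma\qquad\hbox{or}\qquad x_{n+1}>\sigma .
\end{equation}
The reflection $\mathcal R$ maps $\K_F$ onto $\K_{-\overline F}$. Our aim in this section is the following count.

\begin{prop}[{see \S\ref{sec:count}}]\label{prp:count}
For every $F\in\Sigma$ with $\im F>0$, the set $\K_F$ has exactly one element up to translation.
\end{prop}

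\subsection{Openness and compactness}

If a solution with $F\in\Sigma$ satisfies (K2) and $y_n=0$ for some $n$, then \eqref{eq:y} gives $y_{n-1}+y_{n+1}+\im F=0$. Consequently, such a solution either has $y_n>0$ for all $n$, or else both $w$ and $F$ are real. We use this dichotomy throughout.

\begin{lem}\label{lem:open}
The real elements of $\K_F$ are precisely the real fronts. In addition, for each $w\in\K_F$ there exist $N$ and $\epsilon>0$ with the following property. Let $\tilde w$ solve \eqref{eq:w} with parameters $(\tilde\mu,\tilde F)$ that have $\im\tilde F\ge0$, and suppose that
\[
\norm{\tilde w-w}+|\tilde F-F|+\abs{\tilde\mu-\mu}<\epsilon,\qquad \tilde y_n\ge0\hbox{ for }\abs n\le N .
\]
Then $\tilde w$ satisfies (K1)--(K3) for the parameters $(\tilde\mu,\tilde F)$.
\end{lem}
\begin{proof}
Real fronts clearly belong to $\K_F$. Conversely, suppose that $w\in\K_F$ is real but not strictly increasing. Then $\delta$ attains a non-positive minimum at some site $n$. By \eqref{eq:K3} the segment between $w_n$ and $w_{n+1}$ avoids $[-\sigma,\sigma]$, so $Q_n>0$. This gives $0\le\Delta\delta_n=Q_n\delta_n\le0$, hence $\delta_n=\delta_{n+1}=0$, which is impossible.

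We turn to $\tilde w$. Since $f'(w_\pm)\notin[-4,0]$, the states $w_\pm$ are hyperbolic fixed points of the recurrence \eqref{eq:w}. Half-orbits that remain close to them converge to them, which gives (K1). The conditions \eqref{eq:K3} are open and hold with a uniform margin for large $\abs n$, which gives (K3).

Finally, the coefficient $f'(x_n)-y_n^2$ in \eqref{eq:y} has positive limits. Indeed, these equal $\im F/\im w_\pm$ if $\im F>0$ and $f'(w_\pm)$ if $F$ is real. For suitable $N$ and $\epsilon$, the corresponding coefficient for $\tilde w$ is hence positive for $\abs n>N$. By \eqref{eq:y}, the sequence $\tilde y$ cannot have a negative minimum there. Since its limits are non-negative, (K2) follows.
\end{proof}

The key tool in the next two results is the quantity
\[
J_n=\im\big(\delta_n\overline{\delta_{n-1}}\big),
\]
which is negative if the polygon $(w_n)$ turns clockwise at the site $n$. Using \eqref{eq:delta} we obtain
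\begin{equation}\label{eq:J}
J_{n+1}-J_n=\abs{\delta_n}^2\im Q_n,\qquad \im Q_n=x_n(2y_n+y_{n+1})+x_{n+1}(y_n+2y_{n+1}).
\end{equation}

\begin{lem}\label{lem:liouville}
Pick $F\in\Sigma$ and $\sigma_0\in(0,\sigma)$ with $f(-\sigma_0)>\abs{\re F}$. If $w$ is a bounded solution to \eqref{eq:w} with $x_n\ge\sigma_0$ and $y_n\ge0$ for all $n$, then $w\equiv w_+(F)$.
\end{lem}
\begin{proof}
We have $\re f(z)\le f(\sigma_0)<\re F$ whenever $\sigma_0\le\re z\le\sigma$. In particular, $w_+$ is the only root with real part at least $\sigma_0$.

Suppose first that $w$ is real. Evaluating \eqref{eq:w} along sites where $w$ approaches its infimum or supremum, we find $f(\inf w)\ge F\ge f(\sup w)$. This implies $\inf w\ge w_+\ge\sup w$.

Otherwise we have $y>0$, so that $\im Q_n>0$ and the bounded sequence $J$ is non-decreasing. Any pointwise limit of translates $S^{n_k}w$ with $n_k\to\pm\infty$ satisfies the hypotheses of the lemma and has $J\equiv J_{\pm\infty}$. Such a limit is either real or, by \eqref{eq:J}, constant. In both cases $J_{\pm\infty}=0$. Hence $J$ vanishes identically for $w$ itself, and \eqref{eq:J} shows that $w$ is constant.
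\end{proof}

\begin{lem}\label{lem:compact}
Suppose that $w^k\in\K_{F^k}$ and $F^k\to F\in\Sigma$. Then a subsequence of suitable translates of $w^k$ converges in $\ell^\infty$ to an element of $\K_F$.
\end{lem}
\begin{proof}
\emph{Step 1: bounds.} Every bounded solution of \eqref{eq:w} satisfies
\begin{equation}\label{eq:bound}
\norm w^3\le(\mu+4)\norm w+\abs F .
\end{equation}
Using (K3), we translate $w^k$ so that $x^k_n\le0$ for $n\le0$ and $x^k_n>0$ for $n\ge1$. Pick $\sigma_0$ as in Lemma \ref{lem:liouville} and write $\gamma_0=-f'(\sigma_0)>0$.

By (K3), the sites where $\abs{x_n^k}\le\sigma_0$ are consecutive. At all of these sites, except possibly the last one, there is a positive sequence $z$ that satisfies $\Delta z_n\le-\gamma_0z_n$. Indeed, we can take $z=y^k$ if $w^k$ is not real and $z=\delta^k$ otherwise. Testing against $\sin(\pi n/M)$ shows that this inequality cannot hold at $M-1$ consecutive sites once $4\sin^2\big(\pi/(2M)\big)\le\gamma_0$. There is hence an integer $N$ so that for all $k$ we have
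\[
x_n^k>\sigma_0\hbox{ for }n\ge N,\qquad x^k_n<-\sigma_0\hbox{ for }n\le-N .
\]

\emph{Step 2: convergence.} By \eqref{eq:bound} we may assume that $w^k\to w$ pointwise. By Lemma \ref{lem:liouville}, every pointwise limit of $S^nw^k$ with $n,k\to\infty$ equals $w_+(F)$. In other words, $w^k_n\to w_+(F)$ as $n$ and $k$ jointly tend to infinity. Reflection gives the analogous statement at $-\infty$. Therefore $w^k\to w$ in $\ell^\infty$, and $w$ satisfies (K1) and (K2). It also satisfies the weak form of (K3),
\begin{equation}\label{eq:weak}
x_n>\ell\quad\Longrightarrow\quad x_j\ge\ell\hbox{ for all }j\ge n,\qquad\qquad\ell\in[-\sigma,\sigma].
\end{equation}

\emph{Step 3: the condition (K3).} Suppose that \eqref{eq:K3} fails at $n$, so that $x_{n+1}\le x_n$ with $x_n\ge-\sigma$ and $x_{n+1}\le\sigma$. In view of \eqref{eq:weak}, we then have $x_n=-\sigma$, or $x_{n+1}=\sigma$, or $x_n=x_{n+1}\in(-\sigma,\sigma)$.

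If $x_n=-\sigma$, then \eqref{eq:weak} gives $x_{n-1}\le-\sigma$ and hence $\Delta x_n\le0$. However, \eqref{eq:x} yields $\Delta x_n\ge F_s-\re F>0$. The case $x_{n+1}=\sigma$ is the reflection of this one.

In the remaining case we may assume $x_n=x_{n+1}\le0$, after a reflection if necessary. By \eqref{eq:weak} we have $x_j\le x_n$ for $j<n$ and $x_{n+2}\ge x_{n+1}$, so in particular
\[
\re\delta_{n-1}\ge0,\qquad\re\delta_n=0,\qquad\re\delta_{n+1}\ge0 .
\]
If $w$ is real, then \eqref{eq:delta} forces all three differences to vanish, which is impossible. Hence $y>0$. We now have $\im Q_j\le0$ for all $j\le n$, with strict inequality for $j\ll-1$, and no two consecutive differences vanish. Summing \eqref{eq:J} from $-\infty$, we conclude that $J_n<0$ and $J_{n+1}<0$. On the other hand, since $\delta_n$ is purely imaginary we have
\[
J_n=\im\delta_n\,\re\delta_{n-1},\qquad J_{n+1}=-\im\delta_n\,\re\delta_{n+1},
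\]
so that $J_nJ_{n+1}\le0$. This contradiction completes the proof.
\end{proof}

\subsection{Counting}\label{sec:count}

Fix $w^*\in\K_{F^*}$. Since $L_{w^*}$ has index zero and a kernel of dimension at most one, a Lyapunov--Schmidt reduction shows that the solutions of \eqref{eq:w} near $(w^*,F^*)$ in $\ell^\infty\times\mathbb C$ are given by
\begin{equation}\label{eq:LS}
w=W(s,F),\qquad h(s,F)=0 .
\end{equation}
Here $s\in\mathbb C$ is small, the map $W$ is holomorphic and injective in $s$ with $W(0,F^*)=w^*$, and $h$ is a scalar holomorphic function. If $L_{w^*}$ is invertible, we can take $h=s$. Near stable or critical real fronts we can be more precise.

\begin{lem}\label{lem:curve}
Let $w^*$ be a real front with force $F^*$ and $L_{w^*}\ge0$. The nearby solutions form an embedded holomorphic curve $s\mapsto\big(w(s),F(s)\big)$ through $(w^*,F^*)$ that is real for real $s$ and has the following properties.
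\begin{itemize}
\item[(i)] If $w^*$ is stable, then $F(s)=F^*+s$. If $w^*$ is critical, then $F'(0)=0$ and $w'(0)=\psi$ is a positive kernel element.
\item[(ii)] If $s$ is small with $\im s\ge0$ and $\im F(s)\ge0$, then $w(s)\in\K_{F(s)}$.
\end{itemize}
\end{lem}
\begin{proof}
Write $L=L_{w^*}$. In the critical case we have $\ip\psi\one>0$, so the derivative $(L,-\one)$ of the equation with respect to $(w,F)$ is surjective, with kernel spanned by $(\psi,0)$. In both cases (i) hence follows from the implicit function theorem.

In the stable case, $v=w'(0)$ solves $Lv=\one$ and has positive limits. Its negative part $v^-$ thus has finite support and satisfies $\ip{v^-}{Lv^-}\le-\ip{v^-}{\one}\le0$. This gives $v\ge0$, and the equation then gives $v>0$. In both cases we therefore have $w'(0)>0$. Since
\[
\im w_n(s)=\big[w_n'(0)+O(\abs s)\big]\im s,
\]
item (ii) follows from Lemma \ref{lem:open}.
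\end{proof}

\begin{lem}\label{lem:isolated}
For every $F\in\Sigma$, each element of $\K_F$ is isolated among the solutions of \eqref{eq:w} in $\ell^\infty(\Wholes;\mathbb C)$ with the same force.
\end{lem}
\begin{proof}
Suppose that the set $Y$ of non-isolated elements of $\K_F$ is not empty. It is closed and invariant under $S$. By Lemma \ref{lem:compact}, the continuous and translation invariant function
\[
w\mapsto\max_n\big(\abs{\delta_n}^2+\abs{\delta_{n+1}}^2\big)
\]
attains its maximum on $Y$, say at $w^*$ and the site $n=m$. By \eqref{eq:LS}, there is a non-constant holomorphic disc $s\mapsto w(s)$ of solutions with force $F$ and $w(0)=w^*$.

If $w^*$ is not real, then Lemma \ref{lem:open} shows that $w(s)\in Y$ for small $s$. If $w^*$ is real, then it is critical by Lemma \ref{lem:kernel} and we can use the curve from Lemma \ref{lem:curve} as our disc. In that case $w(s)$ or its complex conjugate $w(\overline s)$ lies in $Y$.

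Either way, $\abs{\delta_m(s)}^2+\abs{\delta_{m+1}(s)}^2$ has a local maximum at $s=0$. The holomorphic functions $\delta_m$ and $\delta_{m+1}$ are therefore constant. By \eqref{eq:w}, the same holds for $f(w_{m+1}(s))$, and hence for $w_{m+1}(s)$ and $w_m(s)$. Since two consecutive values determine a solution, the disc is constant, which is a contradiction.
\end{proof}

We remark that the translates of finitely many elements of $\K_F$ form a uniformly discrete subset of $\ell^\infty$, because $w_-\ne w_+$. Distinct solutions that are close to inequivalent elements, or to the same element, are hence not translates of each other.

\begin{lem}\label{lem:large}
For sufficiently large $t>0$, the set $\K_{it}$ has at most one element up to translation. Such an element has $x_n\ne0$ for all $n$.
\end{lem}
\begin{proof}
The bound \eqref{eq:bound} gives $\norm w=O(t^{1/3})$ and hence $w_n^3=it+O(t^{1/3})$. Each $t^{-1/3}w_n$ is thus close to a cube root of $i$, uniformly in $n$, and (K2) excludes the root $-i$. By (K3) we can translate $w$ so that this root is $e^{5\pi i/6}$ for $n\le0$ and $e^{\pi i/6}$ for $n\ge1$. The difference $e$ of two such solutions satisfies $\Delta e_n=q_ne_n$ with $\abs{q_n}\ge2t^{2/3}>4$, which implies $e=0$.
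\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:count}]
Write $\nu(F)$ for the number of elements of $\K_F$ up to translation. It is finite by Lemmas \ref{lem:compact} and \ref{lem:isolated}. Fix $F^*$ in the interior of $\Sigma$ and pick a representative $w^*$ for each class in $\K_{F^*}$, together with a small neighbourhood in which \eqref{eq:LS} is valid.

For $F$ close to $F^*$, Lemma \ref{lem:compact} shows that every element of $\K_F$ has a translate in one of these neighbourhoods. Lemma \ref{lem:open} shows that every solution in these neighbourhoods belongs to $\K_F$.

By Lemma \ref{lem:isolated}, the function $h(\cdot,F^*)$ does not vanish identically. The Weierstrass preparation theorem hence allows us to replace $h$ by a monic polynomial in $s$ of positive degree, with coefficients that are holomorphic in $F$. The number of distinct roots of such a polynomial is constant and positive on a punctured neighbourhood of $F^*$. It follows that $\nu$ takes a constant value $\nu_*(F^*)\ge\nu(F^*)$ on such a punctured neighbourhood.

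The function $\nu_*$ is locally constant, so it is constant on the interior of $\Sigma$, and it agrees with $\nu$ outside a discrete set. Lemma \ref{lem:large} now gives $\nu\le\nu_*\le1$.

It remains to show that $\nu\geq1$. Consider a real front at $F=0$, which exists by Lemma \ref{lem:exist}. Either it is critical, or it can be continued to a real front with $F>0$, in which case Lemma \ref{lem:exist} supplies a front with $L_w\ge0$. In both cases Lemma \ref{lem:curve} applies, and $F(s)$ is not constant by Lemma \ref{lem:isolated}. There is hence an open set of $s$ with $\im s>0$ and $\im F(s)>0$, which gives $\nu_*=1$. The set where $\nu\ge1$ is therefore dense, and it is closed by Lemma \ref{lem:compact}.
\end{proof}

\subsection{Finite graphs}\label{sec:graph}

On a finite graph there are no translations and compactness is automatic, so the condition (K3) can be dropped.

\begin{proof}[Proof of Theorem \ref{thm:graph}]
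After the substitution \eqref{eq:nf}, we must consider the system $\Delta_\Gamma w=f(w)-F$ on $\mathbb C^k$. As in \eqref{eq:bound}, its solutions are bounded, locally uniformly in $F$. For fixed $F$ they form a compact algebraic set, which must be finite.

Let $U$ be the region where all $k$ components have positive imaginary part. For $\im F>0$, the analogue of \eqref{eq:y} shows that there are no solutions on $\partial U$. The Brouwer degree of the system on $U$ is hence independent of $F$ in the upper half-plane. For $F=it$ and $w=t^{1/3}z$, the system converges as $t\to\infty$ to the decoupled equations $z_j^3=i$. These have $2^k$ simple solutions in $U$, so the degree is $2^k$. Isolated zeros of holomorphic maps have positive local degree, so $U$ contains at most $2^k$ solutions.

As in Lemma \ref{lem:curve}, each linearly stable equilibrium with real force $F^*$ satisfies $\partial_Fw>0$. It therefore continues to a solution in $U$ for $F=F^*+i\epsilon$ with small $\epsilon>0$, and distinct equilibria give distinct solutions.
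\end{proof}

\section{The bifurcation diagram}\label{sec:bif}

We now return to real forces and use Proposition \ref{prp:count} to establish Theorem \ref{thm:main}.

\begin{lem}\label{lem:order}
For each $F^*\in(-F_s,F_s)$ there is at most one real front with $L_w\ge0$, up to translation. If this front is critical, then the curve from Lemma \ref{lem:curve} satisfies
\[
F(s)=F^*+\kappa s^m+O(s^{m+1}),\qquad\kappa\neq0,
\]
with either $m=2$, or $m=3$ and $\kappa<0$. In addition, for small real $s\ne0$ the lowest eigenvalue of $L_{w(s)}$ has the sign of $F'(s)$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:isolated}, such an expansion is valid at every real front with $L_w\ge0$. We have $m=\kappa=1$ at a stable front and $m\ge2$ at a critical front. For small $\epsilon>0$, the equation $F(s)=F^*+i\epsilon$ has $m$ small roots, whose arguments approach
\[
\begin{array}{ll}
\frac{\pi}{2m},\ \frac{5\pi}{2m},\ \ldots&\hbox{if }\kappa>0,\\[0.2cm]
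\frac{3\pi}{2m},\ \frac{7\pi}{2m},\ \ldots&\hbox{if }\kappa<0 .
\end{array}
\]
Each root in the upper half-plane provides an element of $\K_{F^*+i\epsilon}$, and no two of these elements are translates of each other. There is always at least one such root. There are at least two if $m\ge4$, or if $m=3$ and $\kappa>0$. The first two statements hence follow from Proposition \ref{prp:count}.

Let $\lambda(s)$ be the lowest eigenvalue, with normalized positive eigenvector $\phi(s)$. Pairing the identity $L_{w(s)}w'(s)=F'(s)\one$ with $\phi(s)$ gives
\[
\lambda(s)\ip{\phi(s)}{w'(s)}=F'(s)\ip{\phi(s)}{\one}.
\]
Both brackets are positive for small $s$.
\end{proof}

\begin{prop}\label{prp:real}
There exists a real analytic function $F_c:(0,\infty)\to\Real$ with $0<F_c(\mu)<F_s$ that has the following properties.
\begin{itemize}
\item[(i)] For $\abs F<F_c$ there are exactly two real fronts up to translation. For both of them $L_w$ is invertible, with respectively zero and one negative eigenvalue.
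\item[(ii)] For $F=\pm F_c$ there is exactly one real front up to translation. It is critical and has $m=2$ with $\pm\kappa<0$.
\item[(iii)] For $F_c<\abs F<F_s$ there are no real fronts.
\end{itemize}
\end{prop}
\begin{proof}
Let $F_c$ be the supremum of the forces for which a real front exists. Lemmas \ref{lem:exist} and \ref{lem:far} give $0\le F_c<F_s$, and the supremum is attained by Lemma \ref{lem:compact}. Item (iii) follows by reflection.

If $L_w$ were invertible for a front at $F_c$, then the implicit function theorem and Lemma \ref{lem:open} would provide fronts with $F>F_c$. All the fronts at $F_c$ are hence critical, so there is only one up to translation. Since $F(s)\le F_c$ for real $s$, we must have $m=2$ and $\kappa<0$. This proves (ii). It also shows that there are fronts for $F$ slightly below $F_c$, so (iii) implies $F_c>0$.

By Lemmas \ref{lem:exist} and \ref{lem:order}, for each $F\in(-F_c,F_c)$ there is exactly one real front with $L_w\ge0$ up to translation. Suppose that this front $w^*$ is critical for some force $F^*$. By Lemma \ref{lem:order}, there is a side of $F^*$ on which the local curve contains no real fronts with $L_w\ge0$. Indeed, for $m=2$ the real curve lies on one side of $F^*$, while for $m=3$ we have $F'(s)<0$ for small $s\ne0$. Now let $F\to F^*$ from this side. By Lemma \ref{lem:compact} and uniqueness at $F^*$, translates of the fronts with $L_w\geq0$ converge to $w^*$. They must hence lie on the local curve, which is a contradiction.

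In view of Lemma \ref{lem:kernel}, the operator $L_w$ is thus invertible for all real fronts with $\abs F<F_c$. By the implicit function theorem and Lemma \ref{lem:compact}, the number of such fronts up to translation is constant on $(-F_c,F_c)$, and so are their numbers of negative eigenvalues. For $F$ close to $F_c$, all the fronts have a translate on the local curve through the critical front. There are hence two of them, and Lemma \ref{lem:order} completes the proof of (i).

To conclude, we let $\mu$ vary. The local curve depends analytically on $\mu$. Since $F''(0)\neq0$, the equation $\partial_sF(s,\mu)=0$ defines an analytic function $s(\mu)$. By Lemmas \ref{lem:open} and \ref{lem:kernel}, the corresponding solutions are critical fronts. Their force is positive and must therefore be $F_c(\mu)$, which is hence analytic.
\end{proof}

\begin{lem}\label{lem:sym}
For $F=0$, the stable front has a translate with $w_{1-n}=-w_n$ and the unstable front has a translate with $w_{-n}=-w_n$.
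\end{lem}
\begin{proof}
For $t>0$ pick $w\in\K_{it}$, and for $t=0$ let $w$ be the stable front. By uniqueness we have $\mathcal Rw=S^kw$ for exactly one integer $k$, whose parity does not depend on the chosen translate. This parity is locally constant for $t\ge0$. For $t>0$ this follows from Lemma \ref{lem:compact}, and at $t=0$ from Lemma \ref{lem:curve}. If $k$ is even, then $x_n=0$ for some $n$, which Lemma \ref{lem:large} excludes for large $t$. Hence $k$ is odd for all $t\ge0$. The odd front from Lemma \ref{lem:exist} has even $k$ and must thus be the unstable one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the symmetry $(p_j,a)\mapsto(1-p_{-j},1-a)$ it suffices to consider $a\ge\frac12$. Recalling \eqref{eq:par}, we then have $F\le0$, and we introduce the analytic function
\[
Z(a,d)=F_c\big(\mu(a,d)\big)+F(a,d).
\]
The three cases of Proposition \ref{prp:real} correspond to $Z>0$, $Z=0$ and $Z<0$. We have $Z(\frac12,d)>0$. We also have $Z(1,d)<0$, because $F=-F_s$ at $a=1$.

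Suppose that $Z(a,d)=0$. Write $w$ for the critical front, $p$ for the corresponding standing front and $\psi>0$ for the kernel element. We differentiate \eqref{eq:w} with respect to $\mu$ along the family of critical fronts with force $-F_c(\mu)$. Pairing the result with $\psi$ gives
\[
F_c'(\mu)\ip\psi\one=\ip\psi w .
\]
Differentiating \eqref{eq:nf} with respect to $a$ at fixed $w$ gives
\[
\tfrac13\mathcal L_p\one-p(1-p)=d^{3/2}\big[w\,\partial_a\mu+\partial_aF\big].
\]
Together these identities yield
\[
d^{3/2}\ip\psi\one\,\partial_aZ=-\ip{\psi}{p(1-p)}<0 .
\]
The function $Z(\cdot,d)$ hence has a unique zero $a_+(d)\in(\frac12,1)$, which depends analytically on $d$.

It remains to verify the inequality in (ii). Along the local curve at $F=-F_c$ we have $L_ww''(0)+f''(w)\psi^2=2\kappa\one$ with $\kappa>0$. This gives $\ip{\psi}{f''(w)\psi^2}>0$, and the claim follows from $g''(p;a)=-\sqrt d\,f''(w)$. Item (iv) is a restatement of Lemma \ref{lem:sym}.
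\end{proof}

\section{Travelling waves}\label{sec:twv}

In this final section we prove Theorem \ref{thm:speed} by turning the normal form computation of \cite{CB} into a pair of sub- and supersolutions. We fix $d$ and write $a_*=a_+(d)$, $a=a_*+\epsilon$ and $\mathcal L=\mathcal L_p$. We also fix a value $\theta\in(p_0,p_1)$ with $\theta\ne a_*$.

For $\epsilon>0$, let $u^\epsilon(t)$ be the travelling front \eqref{eq:wave} with $u_0^\epsilon(0)=\theta$. It is increasing in $j$ and decreasing in $t$, and it satisfies
\begin{equation}\label{eq:period}
u^\epsilon_{j+1}(t+T)=u^\epsilon_j(t),\qquad T=1/c(a_*+\epsilon,d).
\end{equation}
By the continuity of $c$ we have $T\to\infty$ as $\epsilon\downarrow0$. The following limiting argument is similar to \cite[Prop. 2.3]{HMP}.

\begin{lem}\label{lem:limit}
Every sequence $\epsilon\downarrow0$ has a subsequence along which $u^\epsilon(t)\to v(t)$ in $\ell^\infty$ for each $t$. Here $v$ solves \eqref{eq:lde} with $a=a_*$ and converges in $\ell^\infty$ to $Sp$ as $t\to-\infty$ and to $p$ as $t\to+\infty$. In addition, we have $p_j<v_j(0)\le p_{j+1}$ for all $j$.
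\end{lem}
\begin{proof}
A diagonal argument provides a pointwise limit $v$ that is non-decreasing in $j$ and non-increasing in $t$. Its limits $q^\pm=v(\pm\infty)$ are non-decreasing equilibria. Since $T\to\infty$, the identity \eqref{eq:period} gives
\[
q_j^+\le q_j^-\le q_{j+1}^+ .
\]
If one of these equilibria is constant, then so is $v$, which contradicts our choice of $\theta$. A non-decreasing equilibrium that connects $a_*$ with $0$ or $1$ would be bounded and convex or concave, which is impossible. Both $q^\pm$ are hence standing fronts, and by Theorem \ref{thm:main} they are translates of $p$. The inequalities above and $q_0^+\le\theta\le q_0^-$ force $q^+=p$ and $q^-=Sp$.

Non-decreasing sequences in $[0,1]$ that converge pointwise to a sequence with limits $0$ and $1$ converge uniformly. Finally, we have $v(0)\ge p$ and $G(v(0);a_*)\le0$. Equality at one site would spread to its neighbours, contradicting $v_0(0)>p_0$.
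\end{proof}

Writing $\gamma=\ip\psi\one$, the definitions of $\alpha$ and $\beta$ allow us to pick $\chi_1,\chi_2\in\ell^2$ and $\chi_3\in\ell^\infty$ with
\[
\mathcal L\chi_1=-\beta\psi-\tfrac12g''(p;a_*)\psi^2,\qquad
\mathcal L\chi_2=p(1-p)-\alpha\psi,\qquad
\mathcal L\chi_3=\gamma\psi-\one .
\]
The sequence $\chi_3$ has the positive limits $1/\abs{g'(0;a_*)}$ and $1/\abs{g'(1;a_*)}$. For $0<\eta<1/\gamma$ we introduce
\[
\rho=\alpha\epsilon+\beta s^2,\qquad U^\pm(s)=p+s\psi+s^2\chi_1+\epsilon\chi_2\pm\eta\rho\chi_3 .
\]
Expanding the cubic, we obtain the uniform estimate
\begin{equation}\label{eq:res}
G\big(U^\pm(s);a_*+\epsilon\big)=-\rho\big[(1\mp\eta\gamma)\psi\pm\eta\one+O(\abs s+\epsilon)\big].
\end{equation}
If $s$ evolves according to $\dot s=-(1\mp\eta\gamma)\rho$, then this gives
\[
\dot U^\pm-G(U^\pm;a_*+\epsilon)=\rho\big[\pm\eta\one+O(\abs s+\epsilon)\big].
\]
For small $r>0$ and $\epsilon>0$, depending on $\eta$, we see that $U^+$ is a supersolution and $U^-$ is a subsolution while $s$ decreases from $r$ to $-r$. The time $\tau^\pm$ needed for this passage satisfies
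\begin{equation}\label{eq:tau}
\lim_{\epsilon\downarrow0}\tau^\pm\sqrt{\alpha\beta\epsilon}=\frac{\pi}{1\mp\eta\gamma}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:speed}]
It suffices to work along a subsequence as in Lemma \ref{lem:limit}. We fix $\eta$, then choose $r$ small and finally let $\epsilon\downarrow0$.

\emph{Upper bound for $T$.} For $\epsilon=0$ we have $U^+(r)-p=r\psi+r^2(\chi_1+\eta\beta\chi_3)$, and the last bracket has positive limits. For small $r$, this difference therefore has a positive infimum, and we also have $U_0^+(-r)<p_0$. By Lemma \ref{lem:limit} we can find times $t_1$ and $t_2$, independent of $\epsilon$, so that for small $\epsilon$ we have
\[
u^\epsilon(t_1)\le U^+(r),\qquad u^\epsilon_{-1}(t_2)>U_0^+(-r).
\]
The comparison principle and \eqref{eq:period} now give
\[
u_0^\epsilon(t_1+\tau^+)\le U_0^+(-r)<u_0^\epsilon(t_2+T),
\]
which implies $T<\tau^++t_1-t_2$.

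\emph{Lower bound for $T$.} We claim that $z=u^\epsilon(0)-U^-(r)$ is non-negative. Pick $N$, independent of $r$ and $\epsilon$, so that for $\abs j>N$ we have $(1+\eta\gamma)\psi_j<\eta/2$, while $g'(\cdot\,;a_*)$ is negative and bounded away from zero near $[p_j,p_{j+1}]$. For small $r$ and $\epsilon$, Lemma \ref{lem:limit} gives $z_j>0$ for $\abs j\le N$. For $\abs j>N$, the estimate \eqref{eq:res} and the inequality $\dot u^\epsilon\le0$ give
\[
d\Delta z_j+q_jz_j<0
\]
for some coefficients $q_j<0$. Hence $z$ cannot have a negative minimum. Since its limits are positive, the claim follows.

For small $r$ and $\epsilon$ we also have $U_1^-(-r)>\theta$. The comparison principle now gives
\[
u_1^\epsilon(\tau^-)\ge U_1^-(-r)>\theta=u_1^\epsilon(T),
\]
which implies $T>\tau^-$.

Combining both bounds with \eqref{eq:tau} and letting $\eta\downarrow0$, we obtain $T\sqrt{\alpha\beta\epsilon}\to\pi$, as required.
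\end{proof}

\end{document}
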